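# Mahlo universes, W-types, and inductive-recursive types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybjer and Setzer showed that induction-recursion makes a universe Mahlo, and deduced that their theory of inductive-recursive definitions is at least as strong as the set theory KPM. We prove the converse of both statements. In Martin-Löf type theory with function extensionality, a Mahlo universe closed under W-types contains all inductive-recursive types, however large the target of the decoding function. The construction uses approximations indexed by a W-type of sizes, following Fiore, Pitts and Steenkamp, with Mahlo reflection in place of their choice axiom. Together with a realizability model, it shows that induction-recursion has exactly the proof-theoretic strength of KPM. Adding structural recursion on codes raises the strength to exactly that of Setzer's type theory with one Mahlo universe.

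## 1. Introduction

An inductive-recursive definition [Dyb00] introduces a type $U$ together with a function $T:U\to D$, and allows the constructors of $U$ to mention values of $T$. The motivating example is a universe à la Tarski, where $D$ is the type $\mathcal U$ of small types:

$$
\begin{aligned}
&\mathsf{nat}:U && T\,\mathsf{nat}=\mathbb N\\
&\mathsf{pi}:\textstyle\prod_{a:U}(T a\to U)\to U\qquad && T(\mathsf{pi}\,a\,b)=\textstyle\prod_{x:Ta}T(b\,x)
\end{aligned}\tag{1.1}
$$

The arity $Ta$ of the second argument of $\mathsf{pi}$ is not known until the first argument has been constructed. In a W-type, by contrast, all arities are fixed in advance.

For a second example, let $f$ be any function from families of small types to families of small types. Write $f(A,B)=(f_0(A,B),f_1(A,B))$ and consider:

$$
\begin{aligned}
&\mathsf{zero}:U && T\,\mathsf{zero}=\mathbb 0\\
&\mathsf{res}:\textstyle\prod_{a:U}\prod_{b:Ta\to U}f_0(Ta,T\circ b)\to U\quad && T(\mathsf{res}\,a\,b\,y)=f_1(Ta,T\circ b)\,y
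\end{aligned}\tag{1.2}
$$

A universe that contains such a pair $(U,T)$ for every $f$ is called *Mahlo* [Set00].

Dybjer and Setzer [DS99, DS03] axiomatized all such definitions in a single type theory, which we call $\mathsf{IR}$. Using (1.2), they proved that $\mathsf{IR}$ is at least as strong as Rathjen's KPM [Rat91]. Their consistency proof, however, uses classical set theory with a Mahlo cardinal, which is enormously stronger. This leaves two questions. Does the general principle say anything more than its instance (1.2)? And what is its exact strength? As far as we know, neither a reduction to (1.2) nor a matching upper bound has been published. The closest results are the reduction to inductive families when $D$ is small [HMG+13], and the construction of particular higher-order universe operators from a Mahlo universe [Tak25].

Our method comes from Fiore, Pitts and Steenkamp [FPS22, §§5–6]. They construct quotient inductive types by replacing ordinal iteration with recursion over a W-type of *sizes*. The WISC axiom lets them give this W-type enough arities for a given functor to preserve size-indexed colimits. For induction-recursion there is a circularity, because the arities required depend on the iteration itself. Mahlo reflection resolves it.

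We obtain two results.

- A universe closed under W-types is Mahlo if and only if it is closed under induction-recursion (Theorem 6.1). The proof is constructive, and uses no quotients, no further universe, and no uniqueness of identity proofs. The computation rules hold propositionally, and hence judgementally in extensional type theory.

- The proof-theoretic ordinal of $\mathsf{IR}$ is that of KPM. If the elimination rule for codes is added, the ordinal is the strictly larger one of Setzer's theory $\mathsf{MLM}$ (Theorem 8.1).

## 2. Type theory

Until Section 7 we work informally in intensional Martin-Löf type theory. Types are closed under $\prod$ and $\sum$, both with $\eta$-rules, and under identity types. We assume function extensionality. There is one universe $\mathcal U$, whose elements are called *small*. It contains $\mathbb 0$, $\mathbb 1$ and $\mathbb N$ and is closed under $\prod$, $\sum$, $+$, identity types and W-types. Small inductive types eliminate into arbitrary types. We put $\mathbb 2=\mathbb 1+\mathbb 1$.

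Statements are read as types, so "there is" means $\sum$, and a proof of "for all $x$ there is $y$" gives a function. Statements about arbitrary types $D,E$ are schemas.

A *family* in $D$ is an element $X=(|X|,T_X)$ of

$$\mathrm{Fam}\,D:=\textstyle\sum_{A:\mathcal U}(A\to D).$$

We usually write $T$ for $T_X$. The families $\emptyset$, $\{d\}$, $X\cup Y$ and $\bigcup_{i:I}X_i$ (for small $I$) have index types $\mathbb 0$, $\mathbb 1$, $|X|+|Y|$ and $\sum_i|X_i|$, with the evident functions to $D$. Define

$$d\in X:=\textstyle\sum_{x:|X|}(Tx=d),\qquad X\le Y:=\prod_{x:|X|}(Tx\in Y).$$

By path induction, a property holds of all $d\in X$ once it holds of every $Tx$. Hence $\le$ is a preorder in which unions are joins. A proof of $X\le Y$ need not be unique, and we never require coherence between such proofs.

## 3. Operators and inductive-recursive types

### 3.1. Operators on families

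An *operator* is a function $F:\mathrm{Fam}\,D\to\mathrm{Fam}\,E$. We use four ways of forming operators:

$$
\begin{aligned}
\mathrm{Id}\,X&:=X\\
K_Y\,X&:=Y\\
(F\ggg G)\,X&:=\textstyle\bigcup_{x:|FX|}G_{Tx}\,X\\
(\textstyle\prod_{a:A}F_a)\,X&:=\big(\textstyle\prod_{a}|F_aX|,\ \lambda x.\lambda a.\,T(x\,a)\big)
\end{aligned}\tag{3.1}
$$

In the third line there is an operator $G_e:\mathrm{Fam}\,D\to\mathrm{Fam}\,E'$ for each $e:E$. In the fourth, $A$ is small, $F_a$ takes values in $\mathrm{Fam}\,E_a$, and the result is a family in $\prod_aE_a$.

**Example 3.1 (Dybjer–Setzer codes).** The codes of [DS99] have three forms: $\iota\,d$ with $d:D$; $\sigma(A,\gamma)$ with a code $\gamma\,a$ for each $a:A$; and $\delta(A,\gamma)$ with a code $\gamma\,t$ for each $t:A\to D$. Here $A$ is small. They denote the operators

$$
[\![\iota\,d]\!]=K_{\{d\}},\qquad
[\![\sigma(A,\gamma)]\!]=K_{(A,\mathrm{id})}\ggg[\![\gamma\,-]\!],\qquad
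[\![\delta(A,\gamma)]\!]=(\textstyle\prod_{a:A}\mathrm{Id})\ggg[\![\gamma\,-]\!].
\tag{3.2}
$$

Thus $\sigma$ adds a non-inductive argument $a:A$, and $\delta$ adds an inductive argument $g:A\to|X|$, after which the code may depend on $T\circ g$. The more general polynomial codes of [GMNS17] are also generated by (3.1).

### 3.2. Inductive-recursive types

To state an induction principle we must say what the inductive arguments of an element of $|FX|$ are. For $C:\mathrm{Fam}\,|X|$ and a family of types $P$ over $|X|$, put

$$\mathrm{All}(P,C):=\textstyle\prod_{p:|C|}P(Tp).$$

For $h:\prod_uP\,u$, write $h\circ C$ for $\lambda p.\,h(Tp)$. For $Q:|X|\to\mathcal U$ and $q:\mathrm{All}(Q,C)$, put

$$X.Q:=\big(\textstyle\sum_{u:|X|}Q\,u,\ T\circ\pi_1\big),\qquad C.q:=\big(|C|,\ \lambda p.\,(Tp,q\,p)\big).$$

So $X.Q$ is a family in $D$, and $C.q$ is a family in $|X.Q|$.

**Definition 3.2 (Polynomial operator).** An operator $F$ is *polynomial* if it is equipped with functions $\mathrm{Ch}:|FX|\to\mathrm{Fam}\,|X|$, giving the *children* of an element, and, for all $X$ and $Q:|X|\to\mathcal U$, with an equivalence

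$$\lceil-\rceil:\textstyle\sum_{x:|FX|}\mathrm{All}(Q,\mathrm{Ch}\,x)\ \simeq\ |F(X.Q)|$$

satisfying

$$T\lceil x,q\rceil=Tx,\qquad \mathrm{Ch}\lceil x,q\rceil=(\mathrm{Ch}\,x).q.\tag{3.3}$$

**Lemma 3.3.** *The constructions (3.1), applied to polynomial operators, yield polynomial operators.*

*Proof.* For $\mathrm{Id}$ take $\mathrm{Ch}\,x=\{x\}$ and $\lceil x,q\rceil=(x,q\,\star)$. For $K_Y$ take $\mathrm{Ch}\,x=\emptyset$ and $\lceil x,q\rceil=x$. For a product take

$$\mathrm{Ch}\,x=\textstyle\bigcup_a\mathrm{Ch}(x\,a),\qquad\lceil x,q\rceil=\lambda a.\,\lceil x\,a,\ q(a,-)\rceil.$$

In these three cases function extensionality gives both the equivalence and (3.3).

For $F\ggg G$ take $\mathrm{Ch}(x,y)=\mathrm{Ch}\,x\cup\mathrm{Ch}\,y$. An element $q$ of $\mathrm{All}(Q,\mathrm{Ch}(x,y))$ is equivalently a pair $(q_1,q_2)$, one for each summand. Let

$$\theta:|G_{Tx}(X.Q)|\to|G_{T\lceil x,q_1\rceil}(X.Q)|$$

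be transport along the first equation of (3.3), and put $\lceil(x,y),q\rceil=(\lceil x,q_1\rceil,\theta\lceil y,q_2\rceil)$. This map of $\sum$-types is an equivalence on the base and on each fibre, so it is an equivalence. By path induction $\theta$ preserves $T$ and $\mathrm{Ch}$. Thus (3.3) follows from the same equations for $F$ and $G_{Tx}$, together with

$$(\mathrm{Ch}\,x).q_1\cup(\mathrm{Ch}\,y).q_2=(\mathrm{Ch}\,x\cup\mathrm{Ch}\,y).q.\qquad\square$$

**Definition 3.4 (Inductive-recursive type).** An *inductive-recursive type* for a polynomial operator $F:\mathrm{Fam}\,D\to\mathrm{Fam}\,D$ is a family $U:\mathrm{Fam}\,D$ with a function $\mathsf{intro}:|FU|\to|U|$ such that:

1. $T(\mathsf{intro}\,x)=Tx$ for all $x$;
2. for every family of types $P$ over $|U|$, not necessarily small, and every
$$\mathsf{step}:\textstyle\prod_{x:|FU|}\mathrm{All}(P,\mathrm{Ch}\,x)\to P(\mathsf{intro}\,x),$$
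there is $h:\prod_uP\,u$ with $h(\mathsf{intro}\,x)=\mathsf{step}\,x\,(h\circ\mathrm{Ch}\,x)$ for all $x$.

## 4. Mahlo universes

We use a weak form of Setzer's notion. The reflecting family has no induction principle and is not required to be closed under any type formers.

**Definition 4.1 (Mahlo).** Let $f:\mathrm{Fam}\,\mathcal U\to\mathrm{Fam}\,\mathcal U$. A family $\mathfrak m:\mathrm{Fam}\,\mathcal U$ is *closed under $f$* if $\mathbb 0\in\mathfrak m$ and

$$f(Ta,T\circ b)\le\mathfrak m\qquad\text{for all }a:|\mathfrak m|\text{ and }b:Ta\to|\mathfrak m|.$$

The universe $\mathcal U$ is *Mahlo* if for every $f$ there is a family closed under $f$.

Write $\mathfrak a\lhd\mathfrak m$ if $|\mathfrak a|\in\mathfrak m$ and $\mathfrak a\le\mathfrak m$. By path induction and function extensionality, such an $\mathfrak a$ is equal to some $(Ta,T\circ b)$. So if $\mathfrak m$ is closed under $f$, then

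$$\mathfrak a\lhd\mathfrak m\quad\text{implies}\quad f\mathfrak a\le\mathfrak m.\tag{4.1}$$

## 5. Size

Throughout this section we use only the preorder $\le$ on families. Unions take the place of the colimits of [FPS22].

### 5.1. Operators that preserve filtered unions

A *diagram* is a function $X:I\to\mathrm{Fam}\,D$ with $I$ small. It is *$B$-directed* if for every $s:B\to I$ there is $i:I$ with $X_{s\,b}\le X_i$ for all $b:B$.

The next definition adapts the sized functors of [PS21] by letting the arities depend on the argument. The idea of collecting the arities that an operator meets on a given family is from the set-theoretic model of [DS99].

**Definition 5.1 (Sized operator).** Let $F:\mathrm{Fam}\,D\to\mathrm{Fam}\,E$ and $\mathrm{Ar}_F:\mathrm{Fam}\,D\to\mathrm{Fam}\,\mathcal U$ be monotone. A diagram is *$F$-filtered* if it is $\mathbb 0$-directed, $\mathbb 2$-directed, and $B$-directed whenever $B\in\mathrm{Ar}_FX_i$ for some $i$. We call $F$, equipped with $\mathrm{Ar}_F$, *sized* if every $F$-filtered diagram satisfies

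$$F\big(\textstyle\bigcup_iX_i\big)\le\bigcup_iFX_i.\tag{5.1}$$

**Lemma 5.2.** *The constructions (3.1), applied to sized operators, yield sized operators.*

*Proof.* Note that a $\mathbb 0$-directed diagram has an inhabited index type. For $\mathrm{Id}$ and $K_Y$ we can therefore take $\mathrm{Ar}\,X=\emptyset$.

For $H=\prod_{a:A}F_a$ take

$$\mathrm{Ar}_HX=\{A\}\cup\textstyle\bigcup_a\mathrm{Ar}_{F_a}X.$$

By function extensionality, $t\in HX$ if and only if $t\,a\in F_aX$ for all $a$. So $H$ is monotone, as is $\mathrm{Ar}_H$. An $H$-filtered diagram is $A$-directed and is $F_a$-filtered for each $a$. If $t\in H(\bigcup_iX_i)$, then for each $a$ there is an index $s\,a$ with $t\,a\in F_aX_{s\,a}$. Taking $X_i$ above all the $X_{s\,a}$ gives $t\in HX_i$.

For $H=F\ggg G$ take

$$\mathrm{Ar}_HX=\mathrm{Ar}_FX\cup\textstyle\bigcup_{x:|FX|}\mathrm{Ar}_{G_{Tx}}X.$$

We have $d\in HX$ if and only if $d\in G_eX$ for some $e\in FX$, and membership in the last union has a similar description. So $H$ and $\mathrm{Ar}_H$ are monotone. Let the diagram be $H$-filtered, and suppose that $e\in F(\bigcup_iX_i)$ and $d\in G_e(\bigcup_iX_i)$. The diagram is $F$-filtered, so $e\in FX_k$ for some $k$. Given any $i$, choose $X_j$ above $X_i$ and $X_k$. Then $e\in FX_j$, and hence

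$$\mathrm{Ar}_{G_e}X_i\le\mathrm{Ar}_{G_e}X_j\le\mathrm{Ar}_HX_j.$$

The diagram is therefore $G_e$-filtered, and $d\in G_eX_i$ for some $i$. Choosing $X_j$ above this $X_i$ and $X_k$ gives $d\in HX_j$. $\square$

### 5.2. Size-indexed approximations

Fix a sized operator $F:\mathrm{Fam}\,D\to\mathrm{Fam}\,D$ and put $F^+Y:=Y\cup FY$.

**Definition 5.3 (Sizes and stages).** For $\mathfrak a:\mathrm{Fam}\,\mathcal U$, let $\mathrm{Size}_{\mathfrak a}:\mathcal U$ be the W-type with one constructor of arity $Ta$ for each $a:|\mathfrak a|$. Define a diagram $X^{\mathfrak a}:\mathrm{Size}_{\mathfrak a}\to\mathrm{Fam}\,D$ by recursion:

$$X^{\mathfrak a}_{\sup(a,s)}:=F^+\big(\textstyle\bigcup_{b:Ta}X^{\mathfrak a}_{s\,b}\big).$$

A family is an *$\mathfrak a$-stage* if it is equal to $X^{\mathfrak a}_i$ for some $i$.

**Lemma 5.4.**

1. *If $B\in\mathfrak a$ and $Y_b$ is an $\mathfrak a$-stage for each $b:B$, then $F^+(\bigcup_bY_b)$ is an $\mathfrak a$-stage. In particular $X^{\mathfrak a}$ is $B$-directed.*
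2. *If $\mathfrak a\le\mathfrak b$, then every $\mathfrak a$-stage is a $\mathfrak b$-stage.*

*Proof.* For (1) we may assume that $B$ is $Ta$. The hypothesis gives $s$ with $Y_b=X^{\mathfrak a}_{s\,b}$ for all $b$. By function extensionality the required size is $\sup(a,s)$. Part (2) follows by induction on $\mathrm{Size}_{\mathfrak a}$, applying (1) to $\mathfrak b$ at each step. $\square$

We now find a type of sizes that already has all the arities its own stages generate.

**Theorem 5.5 (Cocontinuity).** *If $\mathcal U$ is Mahlo, there is a family $\mathfrak m$ with $\mathbb 2\in\mathfrak m$ such that the diagram $X^{\mathfrak m}$ is $F$-filtered.*

*Proof.* The proof has three parts.

(1) *Choice of $\mathfrak m$.* Let $\mathfrak m$ be closed under the function

$$f\mathfrak a:=\{\mathbb 2\}\ \cup\ \Big\{\mathbb 1+\textstyle\sum_{a:|\mathfrak a|}Ta\Big\}\ \cup\ \bigcup_{i:\mathrm{Size}_{\mathfrak a}}\mathrm{Ar}_FX^{\mathfrak a}_i.\tag{5.2}$$

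Although $D$ may be large, $f$ has type $\mathrm{Fam}\,\mathcal U\to\mathrm{Fam}\,\mathcal U$. Since $\mathbb 0\in\mathfrak m$ we have $\emptyset\lhd\mathfrak m$, and so $\mathbb 2\in\mathfrak m$ by (4.1).

(2) *Every $\mathfrak m$-stage is an $\mathfrak a$-stage for some $\mathfrak a\lhd\mathfrak m$.* We use induction on $\mathrm{Size}_{\mathfrak m}$. Consider $\sup(m,s)$ and put $B=Tm$. For each $b:B$ the induction hypothesis gives $\mathfrak a_b\lhd\mathfrak m$ such that $X^{\mathfrak m}_{s\,b}$ is an $\mathfrak a_b$-stage. Let

$$\mathfrak a:=\{B\}\cup\textstyle\bigcup_{b:B}\mathfrak a_b.$$

Then $\mathfrak a\le\mathfrak m$. Also $(B,\lambda b.\,|\mathfrak a_b|)\lhd\mathfrak m$, so (4.1) and the second term of (5.2) give

$$|\mathfrak a|=\mathbb 1+\textstyle\sum_b|\mathfrak a_b|\ \in\ \mathfrak m.$$

Thus $\mathfrak a\lhd\mathfrak m$. By Lemma 5.4(2), each $X^{\mathfrak m}_{s\,b}$ is an $\mathfrak a$-stage. By Lemma 5.4(1), so is $X^{\mathfrak m}_{\sup(m,s)}$.

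(3) *Filteredness.* Given $i:\mathrm{Size}_{\mathfrak m}$, part (2) provides $\mathfrak a\lhd\mathfrak m$ and $j$ with $X^{\mathfrak m}_i=X^{\mathfrak a}_j$. Hence

$$\mathrm{Ar}_FX^{\mathfrak m}_i=\mathrm{Ar}_FX^{\mathfrak a}_j\le f\mathfrak a\le\mathfrak m.$$

By Lemma 5.4(1), $X^{\mathfrak m}$ is $B$-directed for every $B\in\mathfrak m$. We have shown that this covers all the types required by Definition 5.1. $\square$

**Corollary 5.6 (Pre-fixed points).** *If $\mathcal U$ is Mahlo, there is $Z:\mathrm{Fam}\,D$ with $FZ\le Z$.*

*Proof.* Take $Z=\bigcup_iX^{\mathfrak m}_i$. By (5.1), $FZ\le\bigcup_iFX^{\mathfrak m}_i$. Each $FX^{\mathfrak m}_i$ lies below $F^+(\bigcup_{b:\mathbb 2}X^{\mathfrak m}_i)$, which is an $\mathfrak m$-stage and so lies below $Z$. $\square$

## 6. Construction of inductive-recursive types

This section proves the following theorem.

**Theorem 6.1.** *The universe $\mathcal U$ is Mahlo if and only if, for every type $D$, every sized polynomial operator $\mathrm{Fam}\,D\to\mathrm{Fam}\,D$ has an inductive-recursive type. In particular, a Mahlo universe has inductive-recursive types for all operators generated by (3.1).*

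### 6.1. Why a pre-fixed point is enough

The family $Z$ of Corollary 5.6 has no reason to satisfy induction, because the same element is built again at many sizes. In [FPS22] such copies are identified by a quotient. Here we use $|Z|$ only as a small supply of names for the elements of $D$ that can occur. We then argue as in the reduction of small induction-recursion to inductive families [HMG+13], and obtain the inductive family from a W-type in the usual way [GH04].

### 6.2. Inductive-recursive types via pre-fixed points

**Proposition 6.2.** *If $F$ is polynomial and $FZ\le Z$, then $F$ has an inductive-recursive type.*

*Proof.* The hypothesis gives $\alpha:|FZ|\to|Z|$ with $T(\alpha\,x)=Tx$. Let $W$ be the small W-type with one constructor of arity $|\mathrm{Ch}\,x|$ for each $x:|FZ|$. Define $\mathsf{ok}:W\to|Z|\to\mathcal U$ by recursion:

$$\mathsf{ok}\,(\sup(x,s))\,z:=(\alpha\,x=z)\times\textstyle\prod_{p:|\mathrm{Ch}\,x|}\mathsf{ok}\,(s\,p)\,(Tp).$$

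Put

$$Q\,z:=\textstyle\sum_{w:W}\mathsf{ok}\,w\,z,\qquad U:=Z.Q,\qquad R:=\sum_{x:|FZ|}\mathrm{All}(Q,\mathrm{Ch}\,x).$$

Define $c:R\to|U|$ and $C:R\to\mathrm{Fam}\,|U|$ by

$$c(x,q):=\big(\alpha\,x,\ \sup(x,\pi_1\circ q),\ (\mathsf{refl},\pi_2\circ q)\big),\qquad C(x,q):=(\mathrm{Ch}\,x).q.$$

Fix a family of types $P$ over $|U|$. We claim that the pair $(c,C)$ has the following property.

> $(*)$ For every $\mathsf{st}:\prod_{r:R}\mathrm{All}(P,C\,r)\to P(c\,r)$ there is $h:\prod_uP\,u$ with $h(c\,r)=\mathsf{st}\,r\,(h\circ C\,r)$ for all $r$.

Define $k:\prod_w\prod_z\prod_{o:\mathsf{ok}\,w\,z}P(z,w,o)$ by recursion on $w$, followed by path induction:

$$k\,(\sup(x,s))\,(\alpha\,x)\,(\mathsf{refl},g):=\mathsf{st}\,\big(x,\lambda p.(s\,p,g\,p)\big)\,\big(\lambda p.\,k\,(s\,p)\,(Tp)\,(g\,p)\big).$$

This is well typed by the $\eta$-rules. With $h(z,w,o):=k\,w\,z\,o$, the equation in $(*)$ holds by computation.

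Definition 3.2 gives an equivalence $\lceil-\rceil:R\simeq|FU|$. Let $\mathsf{intro}$ be $c$ composed with its inverse. By (3.3) and function extensionality,

$$\mathsf{intro}\circ\lceil-\rceil=c,\qquad\mathrm{Ch}\circ\lceil-\rceil=C.$$

We transport $(*)$ along these equations. Given $\mathsf{step}$ as in Definition 3.4, we apply the result to $\lambda r.\,\mathsf{step}\,\lceil r\rceil$. This yields an $h$ satisfying the equation of Definition 3.4(2) at every element $\lceil r\rceil$. Likewise

$$T(\mathsf{intro}\lceil x,q\rceil)=T(\alpha\,x)=Tx=T\lceil x,q\rceil.$$

Every element of $|FU|$ is equal to some $\lceil r\rceil$, so both equations hold everywhere. $\square$

*Proof of Theorem 6.1.* If $\mathcal U$ is Mahlo, combine Corollary 5.6 with Proposition 6.2. The last sentence of the theorem then follows from Lemmas 3.3 and 5.2.

The converse is the observation of [DS03]. Given $f$, the operator

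$$X\mapsto\{\mathbb 0\}\cup\textstyle\bigcup_{a:|X|}\bigcup_{b:Ta\to|X|}f(Ta,T\circ b)$$

on $\mathrm{Fam}\,\mathcal U$ is, up to reindexing, generated by (3.1). By Definition 3.4(1), an inductive-recursive type for it is closed under $f$. $\square$

## 7. Encoding the theory of codes

Theorem 6.1 is uniform in the operator, so it interprets the whole of Dybjer and Setzer's theory, including quantification over codes. We recall that theory from [DS03].

Its logical framework has $\prod$- and $\sum$-types, the types $\mathbb 0,\mathbb 1,\mathbb 2$, definition of types by cases on $\mathbb 2$, and types of sets and of small types. For each type $D$ there is a type $\mathrm{OP}_D$ of codes, with constructors $\iota,\sigma,\delta$ and a decoding operation satisfying (3.2). There is a type of induction hypotheses, satisfying

$$
\begin{aligned}
\mathrm{IH}_{\iota\,d}(P,\star)&=\mathbb 1\\
\mathrm{IH}_{\sigma(A,\gamma)}(P,(a,y))&=\mathrm{IH}_{\gamma\,a}(P,y)\\
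\mathrm{IH}_{\delta(A,\gamma)}(P,(g,y))&=\big(\textstyle\prod_{a:A}P(g\,a)\big)\times\mathrm{IH}_{\gamma(T\circ g)}(P,y).
\end{aligned}\tag{7.1}
$$

An operation $\mathrm{map}_\gamma(h,x):\mathrm{IH}_\gamma(P,x)$ supplies $h\circ g$ in each such factor. Finally, every code has an inductive-recursive type as in Definition 3.4, with $\mathrm{IH}$ and $\mathrm{map}$ in place of $\mathrm{All}$ and $\circ$. All these equations are judgemental.

We write $\mathsf{IR}$ for this theory, in either its intensional or its extensional version. The optional rule $\mathrm{OP}_{\mathrm{elim}}$ adds dependent structural recursion on $\mathrm{OP}_D$ into arbitrary types.

Let $\mathsf M$ be the theory of Section 2 extended with equality reflection, the axiom that $\mathcal U$ is Mahlo, definition of types by cases on $\mathbb 2$, and a former for iterated products with

$$\textstyle\bigotimes_{k<0}E_k=\mathbb 1,\qquad\bigotimes_{k<n+1}E_k=E_0\times\bigotimes_{k<n}E_{k+1}.$$

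The last is needed only to make (7.1) hold strictly. Let $\mathsf{MW}$ be $\mathsf M$ with W-types for arbitrary families of types.

Setzer's theory $\mathsf{MLM}$ [Set00] is Martin-Löf type theory with W-types and one universe. For each $f$, that universe contains a subuniverse closed under $f$ and under the usual type formers.

**Proposition 7.1.** *$\mathsf{IR}$ is interpretable in $\mathsf M$. Both $\mathsf{IR}+\mathrm{OP}_{\mathrm{elim}}$ and $\mathsf{MLM}$ are interpretable in $\mathsf{MW}$.*

*Proof.* Interpret the types of sets and of small types by $\mathcal U$. A *listing* for a polynomial operator $F$ assigns to each $X$ and $x:|FX|$ a number $n$, a sequence $C:\mathbb N\to\mathrm{Fam}\,|X|$, and an isomorphism over $|X|$ between $\mathrm{Ch}\,x$ and $\bigcup_{k<n}C_k$.

Interpret $\mathrm{OP}_D$ by the type of sized polynomial operators on $\mathrm{Fam}\,D$ equipped with a listing. This is a type of $\mathsf M$, because the only families of types over which Definitions 3.2 and 5.1 quantify are small ones. Define $\iota,\sigma,\delta$ by (3.2), using Lemmas 3.3 and 5.2. The listing is empty for $\iota$. For $\sigma$, the listing of $(a,y)$ is that of $y$. For $\delta$, the listing of $(g,y)$ is $(A,g)$ followed by that of $y$.

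Put $\mathrm{IH}(P,x):=\bigotimes_{k<n}\mathrm{All}(P,C_k)$, and let $\mathrm{map}(h,x)$ be the tuple of the $h\circ C_k$. These satisfy (7.1) and the equations for $\mathrm{map}$. Recursion on $n$ and the listing give an isomorphism $\mathrm{All}(P,\mathrm{Ch}\,x)\cong\mathrm{IH}(P,x)$ that sends $h\circ\mathrm{Ch}\,x$ to $\mathrm{map}(h,x)$. So Theorem 6.1 provides the remaining rules, and equality reflection makes their equations judgemental.

In $\mathsf{MW}$ we instead interpret $\mathrm{OP}_D$ by the inductive type with constructors $\iota,\sigma,\delta$. It is strictly positive, and so is representable by a W-type in an extensional theory [Dyb97]. This validates $\mathrm{OP}_{\mathrm{elim}}$. Recursion maps it to the type of operators just used, which gives all the other rules.

For $\mathsf{MLM}$, interpret the universe by $\mathcal U$, and large binary sums using $\sum$ and cases on $\mathbb 2$. Its subuniverses have constructors of the kinds shown in (1.1) and (1.2). They are inductive-recursive types with $D=\mathcal U$, so Theorem 6.1 supplies them. $\square$

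## 8. Proof-theoretic strength

The *ordinal* $|\mathsf S|$ of a theory is the supremum of the order types of the primitive recursive well-orders for which it proves transfinite induction over all small predicates, or over all sets.

KPM is Kripke–Platek set theory with infinity, foundation for all formulas, and the following reflection schema: every true $\Pi_2$ statement holds in some admissible set containing its parameters. The theory $\mathrm{KPM}^+$ replaces this schema by the assertion that there is an admissible set satisfying it, with a chain of $n$ admissible sets above that set, one axiom for each $n$. We use two published results:

$$|\mathrm{KPM}|\le|\mathsf{IR}|\quad\text{[DS03]},\qquad\qquad|\mathrm{KPM}|<|\mathsf{MLM}|=|\mathrm{KPM}^+|\quad\text{[Set00, Set08]}.\tag{8.1}$$

**Theorem 8.1.** *For both the intensional and the extensional version of $\mathsf{IR}$,*

$$|\mathsf{IR}|=|\mathrm{KPM}|\qquad\text{and}\qquad|\mathsf{IR}+\mathrm{OP}_{\mathrm{elim}}|=|\mathsf{MLM}|.$$

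The proof uses a model by partial equivalence relations (PERs) of the standard kind [All87, GR94, Set08]. Its Mahlo clause adapts the pre-universes of Kahle and Setzer [KS10].

### 8.1. A realizability universe

We give one construction, to be read in either of two metatheories: KPM, or intensional $\mathsf{IR}+\mathrm{OP}_{\mathrm{elim}}$. In the latter, a *set* of elements of a type is a family in that type, and a *class* is a family of types over it. Relations count as equal when they contain the same pairs. Both metatheories provide the following.

- **Collection.** If each member of a set has a witness for some property, there is a set of such witnesses. In KPM we use this only for $\Sigma$ formulas. In type theory it is choice for $\sum$-types.
- **Generation.** A set of rules on a set generates a least closed subset, with induction for all classes. In KPM the iteration closes at the height of any admissible set containing the rules. In type theory one uses correctly labelled trees in a W-type, as in Proposition 6.2.

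Let $\Lambda$ be the set of closed untyped $\lambda$-terms, coded as numbers. All relations on $\Lambda$ are taken to respect $\beta$-conversion. In $\Lambda$ we have numerals, tuples with projections, and a fixed-point combinator.

Let $R$ be a PER. Let $S_x$ be a PER for each $x$ in its domain, with $S_x=S_{x'}$ whenever $x\,R\,x'$. The usual PERs are as follows.

- $\Pi(R,S)$ relates $u,u'$ if $(u\,x)\,S_x\,(u'x')$ whenever $x\,R\,x'$.
- $\Sigma(R,S)$ relates $u,u'$ if $(\pi_1u)\,R\,(\pi_1u')$ and $(\pi_2u)\,S_{\pi_1u}\,(\pi_2u')$.
- $\mathrm W(R,S)$ is the least relation that relates $u,u'$ whenever $(\pi_1u)\,R\,(\pi_1u')$ and it relates $\pi_2u\,y$ to $\pi_2u'\,y'$ for all $y\,S_{\pi_1u}\,y'$.
- $\mathrm{Id}(R,x,y)$ relates any two terms, provided $x\,R\,y$.

The types $\mathbb 0$, $\mathbb 1$ and $\mathbb N$ get the empty relation, the total relation and the diagonal on numerals. Sums get tagged unions.

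A *table* $\tau$ is a set of pairs $(c,R)$ with $c\in\Lambda$ and $R$ a PER. We call $R$ a *value* of $c$. The table is *functional* if no term has two different values.

By the fixed-point combinator there are terms $t_f$, uniformly in $f\in\Lambda$, with

$$t_f\langle0\rangle=\hat{\mathbb 0},\qquad t_f\langle1,a,b,y\rangle=\pi_2\,f[a,b]\,y,\qquad\text{where }f[a,b]:=f\langle t_f\,a,\ \lambda x.\,t_f(b\,x)\rangle.$$

Here $\hat{\mathbb 0}$ is a fixed code for the empty type. Imitating (1.2), let $N^\tau_f$ be the relation generated by the following *rules for $f$*.

> Infer $(\langle0\rangle,\langle0\rangle)$ from no premises.
>
> Suppose $t_f\,a$ has value $S$. From the premises $(a,a')$ and $(b\,x,b'x')$ for all $x\,S\,x'$, infer $(\langle1,a,b,y\rangle,\langle1,a',b',y'\rangle)$, provided $\pi_1f[a,b]$ has a value $I$ with $y\,I\,y'$.

Call $\tau$ *complete for $f$* if these rules never ask for a missing value. That is, $t_f\,a$ has a value whenever $a\,N^\tau_f\,a'$, and $\pi_1f[a,b]$ has a value whenever all the displayed premises lie in $N^\tau_f$.

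Define a table $\Gamma\tau$ by the following clauses, each subject to the condition that $\tau$ is functional.

- The codes for $\mathbb 0$, $\mathbb 1$ and $\mathbb N$ receive their PERs.
- The codes $\langle+,a,a'\rangle$ and $\langle\mathrm{Id},a,x,y\rangle$ receive the PERs formed from the values of $a,a'$, when these exist.
- The codes $\langle\Pi,a,b\rangle$, $\langle\Sigma,a,b\rangle$ and $\langle\mathrm W,a,b\rangle$ receive $\Pi(R,S)$, $\Sigma(R,S)$ and $\mathrm W(R,S)$, when $a$ has value $R$ and the terms $b\,x$ have values $S_x$ as above.
- The code $\langle\mathrm M,f\rangle$ receives $N^\tau_f$, when $\tau$ is complete for $f$ and $N^\tau_f$ is a PER.

By Generation, $\Gamma\tau$ is a set. In KPM, $\Gamma$ is a total $\Sigma$-definable function, since every set belongs to an admissible set.

**Lemma 8.2.** *The table $\Gamma\tau$ is functional. If $\tau\subseteq\tau'$ and $\tau'$ is functional, then $\Gamma\tau\subseteq\Gamma\tau'$.*

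*Proof.* Only the second claim, for the last clause, needs an argument. Clearly $N^\tau_f\subseteq N^{\tau'}_f$. Suppose $\tau$ is complete for $f$, and consider a rule instance over $\tau'$ with premises in $N^\tau_f$. The values it uses already occur in $\tau$, so its conclusion lies in $N^\tau_f$. Hence the two relations coincide, and $\tau'$ is also complete for $f$. $\square$

Now iterate $\Gamma$. In KPM put $\tau_\alpha=\Gamma(\bigcup_{\beta<\alpha}\tau_\beta)$. In type theory use $\mathrm{OP}_{\mathbb 1}$ in place of the ordinals, with $\tau_{\sigma(A,\gamma)}=\Gamma(\bigcup_a\tau_{\gamma\,a})$ and the empty table at other codes.

Any two iterates agree on their common codes, by induction on the index of the first. Indeed, suppose $c$ has values in the iterates $\Gamma\tau$ and $\Gamma\tau'$. Then $\tau$ and $\tau'$ are functional, and they agree by the induction hypothesis. By Lemma 8.2, both values of $c$ lie in the functional table $\Gamma(\tau\cup\tau')$.

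Let $V$ be the union of all the iterates. It is a functional class, and it is $\Sigma$-definable in KPM. Collection and Lemma 8.2 give

$$\tau\subseteq V\quad\text{implies}\quad\Gamma\tau\subseteq V.\tag{8.2}$$

From now on, values are taken in $V$ unless a table is named. Interpret $\mathcal U$ by the class PER relating two terms when they have the same value. The clauses for $\Pi$ and $\Sigma$ make sense for classes, so they interpret $\mathrm{Fam}\,\mathcal U$ and $\mathrm{Fam}\,\mathcal U\to\mathrm{Fam}\,\mathcal U$.

**Lemma 8.3 (Reflection).** *If $f$ and $f'$ are related in $\mathrm{Fam}\,\mathcal U\to\mathrm{Fam}\,\mathcal U$, then $\langle\mathrm M,f\rangle$ and $\langle\mathrm M,f'\rangle$ have a common value $N$. It is closed under the rules for $f$, and $u\,N\,u'$ implies that $t_f\,u$ and $t_{f'}\,u'$ have the same value.*

*Proof.* Call a pair $(u,u')$ *good* if $t_fu$, $t_fu'$, $t_{f'}u$ and $t_{f'}u'$ have one and the same value.

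(1) *The rules preserve goodness.* The pair $(\langle0\rangle,\langle0\rangle)$ is good. Suppose $(a,a')$ is good with value $S$, and $(b\,x,b'x')$ is good for all $x\,S\,x'$. Since $S$ is a PER, the four families obtained by applying $t_f$ or $t_{f'}$ to $(a,b)$ or $(a',b')$ are related in $\mathrm{Fam}\,\mathcal U$. Hence so are $f[a,b]$, $f[a',b']$, $f'[a,b]$ and $f'[a',b']$. Their first components therefore have a common value $I$, and every conclusion drawn from these premises is good. This also shows that the rules for $f$ and for $f'$ agree on good premises.

(2) *Some set $P$ of good pairs is closed under the rules.* Here the argument depends on the metatheory.

In KPM, for a set $P$ of good pairs let $\Phi P$ consist of the conclusions of all rule instances with premises in $P$. By (1) and Collection this is a set of good pairs, $\Sigma$-definable from $P$. Put $P_\beta=\bigcup_{\xi<\beta}\Phi P_\xi$. By Foundation, for every $\beta$ the sequence $(P_\xi)_{\xi\le\beta}$ exists, as does the set of values of $t_f\,a$ for $(a,a')\in P_\beta$. Reflect this $\Pi_2$ statement to an admissible set $z$, of height $\alpha$.

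Consider a rule instance with premises in $P_\alpha$. Its first premise lies in some $P_\beta$ with $\beta<\alpha$, so $S\in z$. By $\Sigma$-collection in $z$, all its premises lie in a single $P_\xi$ with $\xi<\alpha$. Its conclusion is then in $\Phi P_\xi\subseteq P_\alpha$. So we take $P=P_\alpha$.

In type theory, let $D$ be the type of pairs together with evidence of goodness. The second rule is described by the following code in $\mathrm{OP}_D$. A $\delta$ of arity $\mathbb 1$ selects $(a,a')$, whose evidence provides $S$. A $\sigma$ selects $b,b'$. A $\delta$ indexed by the pairs in $S$ selects the other premises, and a $\sigma$ asks for a proof that they are the pairs $(b\,x,b'x')$. Part (1) now provides $I$. A last $\sigma$ selects $y\,I\,y'$, and $\iota$ returns the conclusion with its evidence. Combine this by a $\sigma$ with an $\iota$ for the first rule. The pairs occurring in the resulting inductive-recursive type form the required set $P$.

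(3) *The value.* By Collection there is a table $\tau\subseteq V$ containing every value that the rules for $f$ or $f'$ ask for on premises in $P$. Then $N^\tau_f=N^\tau_{f'}\subseteq P$, and $\tau$ is complete for both $f$ and $f'$. Call this relation $N$. By completeness it is closed under the rules over $V$.

The relation $N$ is symmetric by rule induction. By (1), exchanging $(a,b)$ with $(a',b')$ leaves $S$ and $I$ unchanged, and both are symmetric. For transitivity, use rule induction on $u\,N\,u'$ and inspect the last rule in $u'\,N\,u''$. The two rules use the same $S$ and $I$. For $x\,S\,x'$ we have $(b\,x)\,N\,(b'x)$ and $(b'x)\,N\,(b''x')$. The induction hypothesis applies to these pairs and to $a\,N\,a'\,N\,a''$, and $I$ is transitive.

So $N$ is a PER, and (8.2) gives both codes the value $N$. $\square$

### 8.2. Large W-types from recursion on codes

The extra strength of $\mathrm{OP}_{\mathrm{elim}}$ comes from the fact that $\delta$ branches over a large type.

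**Lemma 8.4 (Accessibility).** *In intensional $\mathsf{IR}+\mathrm{OP}_{\mathrm{elim}}$, every class relation $\prec$ on $\mathbb N$ has an accessible part. That is, there is a class $\mathrm{Acc}$ that contains $n$ whenever it contains all $m\prec n$, and that is included in every class with this property.*

*Proof.* Let $D=\sum_{n,m:\mathbb N}(m\prec n)$. A *chain from $n$* is a finite list of elements $(n_j,m_j,p_j)$ of $D$ with $n_1=n$ and $n_{j+1}=m_j$. Lists are represented as functions on initial segments of $\mathbb N$. Define a small type $L(\gamma,\ell)$, for $\gamma:\mathrm{OP}_D$ and a list $\ell$, by

$$L(\gamma,[\,])=\mathbb 1,\qquad L(\delta(A,\varphi),d::\ell)=L(\varphi(\lambda\_.\,d),\ell),$$

and $L(\gamma,d::\ell)=\mathbb 0$ if $\gamma$ begins with $\iota$ or $\sigma$. Say that $\gamma$ *bounds* $n$ if $L(\gamma,\ell)$ holds for every chain $\ell$ from $n$. Let $\mathrm{Acc}\,n$ say that some code bounds $n$.

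Suppose that $\gamma_{m,p}$ bounds $m$ for each $m$ and $p:m\prec n$. Define $\varphi\,t=\gamma_{m,p}$ if $t\,\star$ is $(n,m,p)$, and let $\varphi\,t$ be the code $\sigma$ with empty index type if the first component of $t\,\star$ differs from $n$. This is legitimate because equality on $\mathbb N$ is decidable. Then $\delta(\mathbb 1,\varphi)$ bounds $n$.

Now let $P$ be a class with the stated closure property. We show by $\mathrm{OP}_{\mathrm{elim}}$ that if $\gamma$ bounds $n$, then $P\,n$. If $\gamma$ begins with $\iota$ or $\sigma$, then $n$ has no predecessor, so $P\,n$ holds. If $\gamma=\delta(A,\varphi)$ and $p:m\prec n$, then $\varphi(\lambda\_.\,(n,m,p))$ bounds $m$, so $P\,m$ holds by the induction hypothesis. Hence $P\,n$. $\square$

### 8.3. Soundness

**Proposition 8.5.** $|\mathsf M|\le|\mathrm{KPM}|$, $\ |\mathsf{MW}|\le|\mathrm{KPM}^+|$, *and* $\ |\mathsf{MW}|\le|\mathsf{IR}+\mathrm{OP}_{\mathrm{elim}}|$.

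*Proof.* Interpret terms by erasing types. Interpret each type expression by a class relation on $\Lambda$, by recursion on the expression. An element of $\mathcal U$ used as a type denotes its value. The formers $\prod$, $\sum$ and $\mathrm{Id}$ use the clauses above, and types defined by cases are interpreted by cases. The type $\bigotimes_{k<n}E_k$ relates $u,u'$ if $E_k$ relates $\pi_1(\pi_2^ku)$ to $\pi_1(\pi_2^ku')$ for all $k<n$. A judgement asserts that related environments give equal PERs, or related terms, as appropriate.

For each derivation in $\mathsf M$, the metatheory proves the interpretation of its conclusion. The structural rules, equality reflection and the rules for $\prod$, $\sum$ and $\mathrm{Id}$ hold as in any PER model. The equations for cases and for $\bigotimes$ are immediate. The remaining rules are verified as follows.

- *Closure of $\mathcal U$.* Collection gathers the values of the components of a code into a table, and (8.2) applies. The resulting value depends only on those values, so the type formers respect equality.
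- *Elimination.* The recursors for $\mathbb N$ and W-types are given by the fixed-point combinator. They are verified by induction for classes, so they may have large motives.
- *The Mahlo axiom.* To $f$ assign the family $\langle\langle\mathrm M,f\rangle,t_f\rangle$, with witnesses $\langle0\rangle$ and $\lambda a\,b\,y.\,\langle1,a,b,y\rangle$. By Lemma 8.3 these are well typed and respect equality in $f$. The required equations hold by the definition of $t_f$.

To interpret $\mathsf{MW}$ we also need $\mathrm W(R,S)$ for classes $R$ and $S$. Declare $(\pi_2u\,y,\pi_2u'\,y')$ to be a predecessor of $(u,u')$ whenever $y\,S_{\pi_1u}\,y'$. Then $\mathrm W(R,S)$ consists of the accessible pairs such that every pair $(v,v')$ reached from them by a finite chain, possibly empty, satisfies $(\pi_1v)\,R\,(\pi_1v')$. In $\mathsf{IR}+\mathrm{OP}_{\mathrm{elim}}$ this class exists by Lemma 8.4.

In $\mathrm{KPM}^+$ we construct $V$ inside the admissible set that satisfies reflection, so that $V$ is a set. The accessible part of a relation in one admissible set belongs to the next. Hence each type expression denotes a set, and each derivation uses only finitely many of the admissible sets provided.

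Finally, suppose $\mathsf M$ or $\mathsf{MW}$ proves transfinite induction along a primitive recursive order $\prec$ for small predicates. Consider the small W-type with one constructor of arity $\sum_m(m\prec n)$ for each $n:\mathbb N$. The theory then proves that every $n$ labels the root of a tree in which, hereditarily, the subtree at position $m$ has root $m$. So this statement is realized. Induction on the PER interpreting that W-type proves transfinite induction along $\prec$ in the metatheory. $\square$

*Proof of Theorem 8.1.* By (8.1) and Propositions 7.1 and 8.5,

$$|\mathrm{KPM}|\le|\mathsf{IR}|\le|\mathsf M|\le|\mathrm{KPM}|$$

and

$$|\mathsf{MLM}|\le|\mathsf{MW}|\le|\mathsf{IR}+\mathrm{OP}_{\mathrm{elim}}|\le|\mathsf{MW}|\le|\mathrm{KPM}^+|=|\mathsf{MLM}|.\qquad\square$$

## 9. Conclusion

Over W-types and function extensionality, the single definition (1.2), without its elimination rule, yields all inductive-recursive types. The lower bound of Dybjer and Setzer is sharp for their theory, and it ceases to be sharp once recursion on codes is allowed. We end with related work and remaining questions.

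**Internal and external Mahlo universes.** Dybjer and Setzer [DS03] distinguish the external Mahlo universe, which $\mathsf{IR}$ provides, from the internal one of $\mathsf{MLM}$, which is not an inductive-recursive definition. By Theorem 8.1, the difference in strength is exactly accounted for by $\mathrm{OP}_{\mathrm{elim}}$. Their later paper [DS24] develops the idea of [KS10] within type theory, with the different aim of justifying the Mahlo universe predicatively.

**Set-theoretic analogues.** Levy [Lev21] compares Mahlo's principle with generation principles for sets and families that resemble induction-recursion, and WISC plays a role there. We needed no such axiom, because membership in a stage comes with a witness.

**Judgemental computation rules.** In intensional type theory, Theorem 6.1 assumes function extensionality and gives propositional computation rules. We do not know whether either qualification can be removed. In particular, it does not answer Takahashi's question [Tak25] whether the intensional form of the theory $\mathsf{MLQ}$ of second-order universe operators is interpretable in $\mathsf{MLM}$ itself.
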